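\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Line}{{\mathbb P}^1}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Return probabilities]{On the return probabilities of random walks
with unbounded steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Larsen asked whether a random walk on $\Z$ can be recovered from its
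  probabilities of being at the origin, and showed that this is so for most
  unbiased walks with bounded steps.  We solve the problem for walks with
  unbounded steps, under the optimal exponential moment condition.  Among
  walks whose steps have all exponential moments, an unbiased walk is
  determined up to a change of scale and sign by its return probabilities, and
  even by any infinitely many nonzero ones.  No single exponential moment
  suffices.  We prove a similar uniqueness theorem for walks on $\R$ whose
  steps have a bounded density, under a moment condition satisfied by every
  sub-Gaussian law.  The main tool is a result about the solutions of
  equations $f(z)=q$, where $f$ is holomorphic on $\C^*$ with nonnegative
  Laurent coefficients: the solutions occurring in a minimal multiplicative
  relation are algebraic functions of one another.
\end{abstract}


\maketitle


\section{Introduction}

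Let $X_1,X_2,\dots$ be independent copies of an integer-valued random variable
$X$.  The return probabilities
\[
  u_n(X):=\Prob(X_1+\dots+X_n=0)
\]
have been central to the theory of random walks since the work of P\'olya
\cite{Polya}.  They carry the same information as the law of the first return
time, so they describe what is seen by an observer who stands at the origin
and records the visits of the walk.  Can this observer determine the law of
$X$?

Two ambiguities are unavoidable.  The numbers $u_n(X)$ do not change if $X$ is
multiplied by a nonzero constant.  They also do not change if each
$\Prob(X=j)$ is multiplied by $r^j$, where $r>0$ satisfies $\E r^X=1$.  For a
nonconstant $X$ of mean zero the only such $r$ is $1$.  The following
normalization reduces the first ambiguity to a sign.

\begin{defi}
  An integer-valued random variable is \emph{primitive} if its support
  contains both positive and negative integers and has greatest common
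  divisor $1$.
\end{defi}

Larsen \cite{Larsen} studied the question for walks of mean zero with bounded
steps, and proved that in several senses most such walks are determined by
their return probabilities.  In that setting $f(z)=\E z^X$ is a Laurent
polynomial, and his proof combines Laplace's method with an analysis of the
Galois group of $f(z)-q$ over $\C(q)$ which depends on the classification of
finite simple groups.

Our subject is the case of unbounded steps.  Here $f$ can have essential
singularities of arbitrary growth, the equation $f(z)=q$ can have infinitely
many solutions, and the critical values of $f$ need not form a discrete set.
Thus neither finite group theory nor the usual theory of branched coverings is
available.  We know of no earlier uniqueness theorem which allows asymmetric
steps that are unbounded in both directions.  Our main result requires only
that $f$ be holomorphic on $\C^*$, and it has no exceptional cases.

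\begin{thm} \label{lattice}
  Let $X$ and $Y$ be primitive random variables such that $\E e^{c\abs{X}}$
  and $\E e^{c\abs{Y}}$ are finite for every $c>0$.  If $u_n(X)=u_n(Y)\ne 0$
  for infinitely many $n$, then there exist $r>0$ and $\epsilon\in\{1,-1\}$
  such that
  \[
    \Prob(Y=\epsilon j)=r^j\,\Prob(X=j)\quad\text{for all $j\in\Z$.}
  \]
  In particular, if $X$ has mean zero then $Y$ has the law of $X$ or of $-X$.
\end{thm}

Walks of mean zero are recurrent.  So, within this class, the times at which a
single trajectory of such a walk visits the origin almost surely determine its
step distribution up to sign.  The words `for every $c$' in
Theorem~\ref{lattice} cannot be replaced by any fixed value of $c$:

\begin{thm} \label{sharp}
  For each $c>0$ there are primitive random variables $X$ and $Y$ of mean
  zero, with $\E e^{c\abs{X}}$ and $\E e^{c\abs{Y}}$ finite, such that
  $u_n(X)=u_n(Y)$ for all $n$, although $X$ is symmetric and $Y$ is not.
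\end{thm}

The problem has a continuous counterpart.  If $X$ is a real random variable
with a bounded density, then for $n\ge 2$ the sum $X_1+\dots+X_n$ has a
continuous density.  Write $p_n(X)$ for its value at $0$.

\begin{thm} \label{density}
  Let $X$ and $Y$ be real random variables with mean zero and bounded
  densities, such that $\E\exp(c\abs{X}^{3/2})$ and $\E\exp(c\abs{Y}^{3/2})$
  are finite for every $c>0$.  If $p_n(X)=p_n(Y)$ for infinitely many $n$,
  then $Y$ has the law of $X$ or of $-X$.
\end{thm}

The proofs run as follows.  Suppose $X$ has mean zero.  For $q>1$ the equation
$\E e^{sX}=q$ has two real solutions $s_-(q)<0<s_+(q)$, and Laplace's method
shows that the return probabilities determine their difference.  Two walks
with the same return probabilities therefore yield a linear relation among
four branches of inverse functions.  We continue this relation analytically,
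and prove that the two branches belonging to the first walk are separated by
the imaginary axis exactly when the same holds for the second walk.  This
gives an isometry between two root lattices which commutes with monodromy,
and from the isometry we read off that the walks agree.

The hard step is the statement about separation.  For walks on $\Z$ it rests
on the following result, which involves no growth hypothesis.

\begin{thm} \label{relations}
  Let $f_1,\dots,f_m$ be nonconstant holomorphic functions on $\C^*$ with
  nonnegative Laurent coefficients, and let $z_1,\dots,z_m$ be holomorphic
  maps from a disc to $\C^*$ such that $f_j(z_j(q))=q$.  Suppose that
  $\sum_j c_j\log z_j$ is constant for some real $c_1,\dots,c_m$, and that no
  nonempty proper subsum is constant.  Then any two of the $z_j$ are
  algebraically dependent over\/ $\C$.
\end{thm}

The idea is that $f_j$ is real on the positive axis, so only finitely many
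solutions of $f_j(z)=q$ cross this axis while $q$ traverses a given generic
polygon.  If some of the $z_j$ had infinitely many conjugates over the others,
we could replace them by conjugates which never cross the axis, and which
therefore cannot compensate for the winding of the others around $0$.

In the next section we reduce Theorems \ref{lattice} and \ref{density} to a
statement about entire functions.  In Section~\ref{sec:mon} we construct the
monodromy group and prove Theorem~\ref{relations}.  In
Section~\ref{sec:recover} we finish the proofs of the uniqueness theorems and
give the example required for Theorem~\ref{sharp}.  The last section mentions
some neighboring problems, and the appendix contains the application of
Laplace's method.


\section{Moment generating functions and their widths}
\label{sec:width}

In this section we identify the information carried by the asymptotic behavior
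of the return probabilities.  We treat two cases at once.

\begin{itemize}
  \item In the \emph{lattice case}, $X$ is primitive, has mean zero, and has
    all exponential moments.  We put $S:=\C/2\pi i\Z$.
  \item In the \emph{continuous case}, $X$ is as in Theorem~\ref{density}.
    We put $S:=\C$.
\end{itemize}

In either case $h(s):=\E e^{sX}$ is a holomorphic function on $S$, and we call
such functions \emph{admissible}.  The real and imaginary axes of $S$ are the
images of $\R$ and $i\R$.  Note that $\re s$ and $ds$ are well defined on $S$.

\begin{lemma} \label{basic}
  An admissible function $h$ has the following properties.
  \begin{enumerate}
    \item[(\thethm.1)] On the real axis $h$ is strictly convex and tends to
      $+\infty$ in both directions.  Also $h(0)=1$, $h'(0)=0$ and $h''(0)>0$.
    \item[(\thethm.2)] $\abs{h(s)}\le h(\re s)$ for all $s\in S$.
    \item[(\thethm.3)] On the imaginary axis, outside any neighborhood of $0$,
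      the values of $h$ are bounded away from $1$.
    \item[(\thethm.4)] In the continuous case, the set $\{\abs{h}>1\}$ has
      exactly one component in each of the half-planes $\re s>0$ and
      $\re s<0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first two assertions are immediate, since $X$ takes values of both
  signs.  In the lattice case, primitivity implies that $h(i\xi)=1$ with
  $\xi\in\R$ only when $\xi\in2\pi\Z$, and the imaginary axis is compact.  In
  the continuous case, $\abs{h(i\xi)}<1$ for $\xi\ne0$, and $h(i\xi)\to0$ as
  $\abs{\xi}\to\infty$.  This proves (\ref{basic}.3).

  For (\ref{basic}.4) we use the subharmonic form of the
  Denjoy--Carleman--Ahlfors theorem \cite[Ch.~8]{Hayman}: if $v\ge0$ is
  continuous and subharmonic on $\C$, and $\{v>0\}$ has at least $p\ge2$
  components, then
  $\liminf_{t\to\infty}t^{-p/2}\max_{\abs{s}=t}v(s)>0$.
  By (\ref{basic}.2) the set $\{\abs{h}>1\}$ misses the imaginary axis.  One
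  of its components contains $(0,\infty)$.  A second component in the right
  half-plane would miss the real axis, so its complex conjugate would be a
  third.  The function
  \[
    v(s):=\log^+\bigl|h(\abs{\re s}+i\im s)\bigr|
  \]
  is continuous and nonnegative, and is harmonic where it is positive, so it
  is subharmonic.  The set $\{v>0\}$ would have at least six components.  On
  the other hand $t\abs{X}\le c\abs{X}^{3/2}+t^3/c^2$ for all $c,t>0$, so
  $\max_{\abs{s}=t}v(s)\le\log h(t)=o(t^3)$.  This contradicts the quoted
  theorem.  The left half-plane is handled by replacing $X$ with $-X$.
\end{proof}

\begin{defi}
  For admissible $h$ and $q>1$, let $s_-(q)<0<s_+(q)$ be the real solutions of
  $h(s)=q$.  The \emph{width} of $h$ is the real-analytic function
  $w:=s_+-s_-$ on $(1,\infty)$.
\end{defi}

By (\ref{basic}.2), if $h(s)=q$ and $\abs{q}>1$ then
\begin{equation} \label{gap}
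  \re s\ge s_+(\abs{q})\quad\text{or}\quad \re s\le s_-(\abs{q}).
\end{equation}
By (\ref{basic}.1) there is a convergent real power series
$\phi(t)=\sum_{j\ge1}\phi_jt^j$, with $\phi_1>0$, such that
$h(\phi(t))=e^{t^2/2}$.  For small $t>0$ we have
\begin{equation} \label{odd}
  w(e^{t^2/2})=\phi(t)-\phi(-t)=2\sum_{m\ge0}\phi_{2m+1}t^{2m+1}.
\end{equation}

\begin{lemma} \label{laplace}
  In the continuous case, $p_n(X)$ has the asymptotic expansion
  \begin{equation} \label{series}
    \frac1{\sqrt{2\pi n}}\sum_{m\ge0}(-1)^m(2m+1)!!\,\phi_{2m+1}\,n^{-m}.
  \end{equation}
  In the lattice case, let $d$ be the greatest common divisor of the
  differences of elements of the support of $X$.  Then $u_n(X)=0$ unless
  $d\mid n$, and along the multiples of $d$ the sequence $u_n(X)/d$ has the
  expansion \eqref{series}.
\end{lemma}

This standard computation is carried out in the appendix.  In view of it, our
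task is to prove the following result.  Throughout, a tilde marks the objects
attached to a second admissible function $\tilde h$.

\begin{thm} \label{widththm}
  Let $h$ and $\tilde h$ be admissible functions on the same surface $S$.  If
  $w=\lambda\tilde w$ for a constant $\lambda>0$, then
  $\tilde h(s)=h(\epsilon\lambda s)$ for some $\epsilon\in\{1,-1\}$ and all
  $s\in\C$.
\end{thm}

We prove Theorem~\ref{widththm} in Section~\ref{sec:recover}.  We now deduce
the two uniqueness theorems from it.

\begin{proof}[Proof of Theorems \ref{lattice} and \ref{density}]
  An asymptotic expansion in powers of $n$ is determined by any infinite
  subsequence.  So in the setting of Theorem~\ref{density},
  Lemma~\ref{laplace} and \eqref{odd} show that the moment generating
  functions of $X$ and $Y$ have the same width, and Theorem~\ref{widththm}
  applies with $\lambda=1$.

  In the setting of Theorem~\ref{lattice}, let $\mu$ be the minimum of
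  $\E e^{sX}$ over real $s$, attained at $s=\theta$.  Define $X^*$ by
  $\Prob(X^*=j)=e^{\theta j}\Prob(X=j)/\mu$.  Then $h(s):=\E e^{sX^*}$ is
  admissible and $u_n(X)=\mu^nu_n(X^*)$.  Define $\tilde\mu$, $\tilde\theta$,
  $Y^*$ and $\tilde h$ from $Y$ in the same way.  By Lemma~\ref{laplace},
  taking $n$-th roots in $u_n(X)=u_n(Y)\ne0$ gives $\mu=\tilde\mu$.  Comparing
  expansions then gives $w=\lambda\tilde w$ with $\lambda=\tilde d/d$, so
  $\tilde h(s)=h(\epsilon\lambda s)$.  The least $\xi>0$ with $h(i\xi)=1$ is
  $2\pi$, and the same holds for $\tilde h$, so $\lambda=1$.  Thus $Y^*$ has
  the law of $\epsilon X^*$, which is the assertion with
  $r=e^{\theta-\epsilon\tilde\theta}$.  Finally $\E r^X=1$, which forces $r=1$
  if $X$ has mean zero.
\end{proof}

\begin{remark}
  For bounded steps, the use of Laplace's method to pass from return
  probabilities to an identity between roots is due to Larsen \cite{Larsen}.
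\end{remark}


\section{Monodromy groups and multiplicative relations}
\label{sec:mon}

In this section we attach a permutation group to a finite family of
nonconstant holomorphic functions on $S$, where $S$ is either $\C$ or
$\C/2\pi i\Z$.  We regard $S$ as an open subset of $\Line$, by means of $s$ in
the first case and $e^s$ in the second.


\subsection{Continuation along polygons}

A \emph{branch} of a function $h$ of the family at $p\in\C$ is a holomorphic
germ $x$ at $p$, with values in $S$, such that $h(x(q))=q$.  If $p$ is not a
critical value then the branches of $h$ at $p$ correspond bijectively to the
points of $h^{-1}(p)$.  Branches of different members of the family are
regarded as distinct.

\begin{defi}
  A segment in $\C$ is \emph{regular} if every branch at either endpoint can
  be continued analytically along the whole segment.  A polygonal path is
  \emph{regular} if its sides are regular and none of its vertices is real.
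\end{defi}

Continuation along a regular polygon is a bijection between the sets of
branches at its two ends.  To produce such polygons we use the star theorem of
Gross \cite{Gross} (see also \cite{Nevanlinna}): a holomorphic germ of the
inverse of an entire function can be continued along almost every ray issuing
from its center.

\begin{lemma} \label{polygons}
  There is a set $\Lambda\subset\C\setminus\R$ of full measure, containing no
  critical values, such that every path with endpoints in $\Lambda$ is a
  uniform limit of regular polygons with the same endpoints.
\end{lemma}

\begin{proof}
  Let $B$ be the set of pairs $(p,q)$ such that some branch at $p$ cannot be
  continued along $[p,q]$.  For each $h$ in the family, consider the pairs
  $(s,q)$ with $h'(s)\ne0$ for which the branch at $h(s)$ with value $s$
  cannot be continued along $[h(s),q]$.  They form a relatively closed subset
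  of $\{h'\ne0\}\times\C$.  Hence $B$ is $\sigma$-compact, and in particular
  measurable.  There are countably many branches at each $p$, so by the star
  theorem and Fubini's theorem $B$ has measure zero.  Thus almost every
  segment is regular.

  Let $\Lambda$ consist of the nonreal points $p$ which are not critical
  values and for which $[p,q]$ is regular for almost all $q$.  If
  $p,p'\in\Lambda$ and $k\ge1$, then the polygon with vertices
  $p,v_1,\dots,v_k,p'$ is regular for almost all $(v_1,\dots,v_k)$.  The
  result follows.
\end{proof}

The outcome of continuing finitely many germs along a path is unaffected by
small perturbations which fix the endpoints.  So if a finite tuple of branches
can be continued along a path with endpoints in $\Lambda$, then the same
continuation is achieved along a nearby regular polygon.  We use this fact
repeatedly, together with the following notation.

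\begin{itemize}
  \item $q_0$ is a point of $\Lambda$.
  \item $G$ is the group of permutations of the branches at $q_0$ induced by
    closed regular polygons based at $q_0$.
  \item $G_x$ is the stabilizer in $G$ of the branch $x$.
  \item If $x_j$ is a branch of $h_j$ at $q_0$ for $1\le j\le m$, then
    $Z(x_1,\dots,x_m)$ is the irreducible component, through the point
    $(x_j(q_0))_j$, of the analytic curve $h_1(s_1)=\dots=h_m(s_m)$ in $S^m$.
\end{itemize}

We view the $x_j$ as the coordinates on $Z(x_1,\dots,x_m)$, and $q=h_j(x_j)$
as a holomorphic function on it.  We call this curve \emph{algebraic} if its
closure in $(\Line)^m$ is an algebraic curve.  Its normalization is then a
compact Riemann surface with finitely many punctures.

\begin{lemma} \label{algebraic}
  Put $Z:=Z(x_1,\dots,x_m)$ and $H:=\bigcap_jG_{x_j}$.  For almost every
  $s\in S$, the number of points of $Z$ with $i$-th coordinate $s$ is
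  $[G_{x_i}:H]$.  If this index is finite for every $i$, then $Z$ is
  algebraic.
\end{lemma}

\begin{proof}
  Remove from $Z$ the discrete set of points at which some $h_j'(s_j)$
  vanishes.  What remains is a connected Riemann surface on which $q$ is
  everywhere a local coordinate, and its points are precisely the analytic
  continuations of the tuple $(x_1,\dots,x_m)$.  In particular, the points of
  $Z$ over $q_0$ form the $G$-orbit of this tuple.

  Almost every $s$ satisfies $h_i(s)\in\Lambda$.  Such an $s$ can be joined to
  $x_i(q_0)$ by a path avoiding the critical points of $h_i$, so some regular
  polygon carries $x_i$ to the branch with value $s$.  This polygon carries
  the $G_{x_i}$-orbit of the tuple bijectively onto the set of points of $Z$
  with $i$-th coordinate $s$, which proves the first assertion.

  If all the indices are finite, then $Z$ has finite area for the product of
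  the spherical metrics.  Bishop's theorem \cite{Bishop} says that if $A$ is
  an analytic subset of a complex manifold, then a pure-dimensional analytic
  subset of the complement of $A$ which has finite volume has analytic
  closure.  So the closure of $Z$ in $(\Line)^m$ is analytic, and it is
  algebraic by Chow's theorem.
\end{proof}

\begin{cor} \label{affine}
  Let $x$ and $y$ be branches of admissible functions.  If $G_x=G_y$ then
  $dy$ is a constant multiple of $dx$.
\end{cor}

\begin{proof}
  The closure of $Z(x,y)$ is an algebraic curve of degree one over each
  factor, so it is the graph of a M\"obius transformation.  Admissible
  functions are unbounded near each point of $\Line\setminus S$, so this
  transformation preserves $\Line\setminus S$.  Hence it is affine in the
  coordinate $s$.
\end{proof}

\begin{remark}
  For polynomials $G$ is the usual monodromy group, whose use in the study of
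  functional equations goes back to Ritt \cite{Ritt}.  Analytic continuation
  of the roots of $f(z)=q$ was applied to constant terms of powers of Laurent
  polynomials by Duistermaat and van der Kallen \cite{DK}.
\end{remark}


\subsection{Relations among branches}

We now prove Theorem~\ref{relations}.  We need Neumann's separation lemma
\cite{BHN,PMN}: if a group $H$ acts on a set, and $A$ and $F$ are finite
subsets such that every element of $A$ has an infinite orbit, then
$gA\cap F=\emptyset$ for some $g\in H$.

\begin{proof}[Proof of Theorem~\ref{relations}]
  Take $S=\C/2\pi i\Z$ and the family $h_j(s):=f_j(e^s)$, and choose
  $q_0\in\Lambda$ in the given disc.  The branches $x_j:=\log z_j$ satisfy
  $\sum_jc_j\,dx_j=0$.  We will show that $Z(x_1,\dots,x_m)$ is algebraic.

  For each $i$, let $I(i)$ be the set of $j$ such that $x_j$ has a finite
  orbit under $G_{x_i}$.  Then $i\in I(i)$, and $j\in I(i)$ implies
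  $I(j)\subseteq I(i)$.  Let $I$ be minimal among the sets $I(i)$, so that
  $I(j)=I$ for all $j\in I$.  The group $H:=\bigcap_{j\in I}G_{x_j}$ has
  finite index in $G_{x_j}$ for each $j\in I$.  Hence the curve $Z$ attached
  to $(x_j)_{j\in I}$ is algebraic, by Lemma~\ref{algebraic}, and each $x_j$
  with $j\notin I$ has an infinite $H$-orbit.  It suffices to prove that
  \[
    \omega:=\sum_{j\in I}c_j\,dx_j
  \]
  vanishes, since the hypothesis on subsums then gives $I=\{1,\dots,m\}$.

  Let $\gamma$ be a regular polygon starting at $q_0$.  Let $F$ be the set of
  branches at $q_0$ whose continuation along $\gamma$ takes a value on the
  real axis of $S$ at some time.  We claim that $F$ is finite.  Indeed, the
  vertices of $\gamma$ are not real, so $\gamma$ meets $\R$ at only finitely
  many times.  On the real axis each $h_j$ is real and strictly convex, so it
  takes each value at most twice.  Finally, distinct branches of $h_j$ have
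  distinct values at every time, since a branch is determined by its value and
  continuation is reversible.  This proves the claim.

  By the separation lemma there is $g\in H$ such that $gx_j\notin F$ for all
  $j\notin I$.  Analytic continuation preserves the given relation, so
  \[
    \omega=-\sum_{j\notin I}c_j\,d(gx_j).
  \]
  For $j\notin I$ the continuation of $gx_j$ along $\gamma$ stays in the strip
  $0<\im s<2\pi$.  Since the $c_j$ are real, it follows that
  \begin{equation} \label{bounded}
    \Bigl|\im\int_\gamma\omega\Bigr|\le2\pi\sum_j\abs{c_j}.
  \end{equation}

  The right side does not depend on $\gamma$.  By Lemma~\ref{polygons} and
  continuity, \eqref{bounded} therefore holds for every path issuing from the
  base point in the normalization of $Z$.  Applying it to the powers of a
  closed path, we see that $\im\int\omega$ is single-valued.  So it is a
  bounded harmonic function on a compact Riemann surface with finitely many
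  punctures.  Such a function is constant, whence $\omega=0$.
\end{proof}


\section{Recovering a function from its width}
\label{sec:recover}

In this section we prove Theorems \ref{widththm} and \ref{sharp}.  Let $h$ and
$\tilde h$ be admissible functions on $S$ with $w=\lambda\tilde w$, and apply
the constructions of Section~\ref{sec:mon} to the family $(h,\tilde h)$.

By (\ref{basic}.1) and (\ref{basic}.3), every sufficiently small disc $D$
centered at $1$ has the following property.  The component $U$ of $h^{-1}(D)$
containing $0$ is a double cover of $D$ ramified only at $0$, and no other
component meets the imaginary axis.  Fix a disc $D$ which has this property
for both $h$ and $\tilde h$.  We use the following notation.

\begin{itemize}
  \item $q_0$ is a point of $\Lambda$ in the half-disc $D\cap\{\re q>1\}$.
  \item $R$ and $\tilde R$ are the sets of branches of $h$ and $\tilde h$ at
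    $q_0$.
  \item $a,b\in R$ and $\tilde a,\tilde b\in\tilde R$ are the continuations of
    $s_+,s_-$ and $\tilde s_+,\tilde s_-$ within this half-disc.
  \item For a branch $x$ at $q_0$, we put $\chi(x):=1$ if $\re x(q_0)>0$ and
    $\chi(x):=0$ if $\re x(q_0)<0$.
\end{itemize}

By \eqref{gap}, the real part of a branch does not vanish as long as
$\abs{q}>1$.  So $\chi$ is defined on all of $R$ and $\tilde R$, and
$\chi(a)=\chi(\tilde a)=1$ while $\chi(b)=\chi(\tilde b)=0$.  The hypothesis
on widths gives
\begin{equation} \label{four}
  da-db=\lambda\,(d\tilde a-d\tilde b)\quad\text{and}\quad
  \re(a-b)=\lambda\re(\tilde a-\tilde b),
\end{equation}
and both identities persist under analytic continuation.

\begin{lemma} \label{enough}
  If $d\tilde a$ or $d\tilde b$ is a constant multiple of $da$, then the
  conclusion of Theorem~\ref{widththm} holds.
\end{lemma}

\begin{proof}
  The functions $s_\pm$ and $\tilde s_\pm$ tend to $0$ as $q\to1$.  So one of
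  $\tilde s_+$ and $\tilde s_-$ equals $cs_+$, where $c$ is a nonzero real
  constant.  Then $\tilde h(cs)=h(s)$ for $s>0$, and hence for all $s\in\C$.
  Thus $\tilde w=\abs{c}w$, so $\abs{c}=1/\lambda$.
\end{proof}


\subsection{Separation by the imaginary axis}

We will show that, unless Lemma~\ref{enough} already applies,
\begin{equation} \label{cut}
  \chi(ga)-\chi(gb)=\chi(g\tilde a)-\chi(g\tilde b)
  \quad\text{for all $g\in G$.}
\end{equation}
This is the only point at which the two cases need different arguments.

\begin{prop} \label{cutlattice}
  In the lattice case, either \eqref{cut} holds or one of $d\tilde a$ and
  $d\tilde b$ is a constant multiple of $da$.
\end{prop}

\begin{proof}
  Suppose that a nonempty proper subsum of
  $da-db-\lambda\,d\tilde a+\lambda\,d\tilde b$ vanishes.  Then so does the
  complementary subsum.  No single term vanishes, so both subsums have two
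  terms.  Also $da\ne db$, since $s_+$ increases and $s_-$ decreases.  Hence
  $da=\lambda\,d\tilde a$ or $da=-\lambda\,d\tilde b$.

  So assume that no such subsum vanishes.  By the proof of
  Theorem~\ref{relations}, the curve $Z(a,b,\tilde a,\tilde b)$ is algebraic.
  Let $Z$ be its normalization, and write $x_1,\dots,x_4$ for the four
  coordinates.  Given $g\in G$, let $T$ be the component of $\{\abs{q}>1\}$ in
  $Z$ which contains the point $(ga,gb,g\tilde a,g\tilde b)$.  The sign of
  each $\re x_j$ is constant on $T$.  By the maximum principle $T$ is not
  relatively compact in $Z$, so it accumulates at a puncture.

  Let $t$ be a local parameter at this puncture, and let $-m_j$ be the order
  of $e^{x_j}$ at $t=0$.  At least one $m_j$ is nonzero.  For large $\ell$, on
  the circle $\abs{t}=e^{-\ell}$ we have
  \begin{equation} \label{slope}
    \re x_j=m_j\ell+O(1).
  \end{equation}
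  Let $M(\ell)$ be the maximum of $\abs{q}$ on this circle.  Suppose
  $m_1\ne0$.  Then the image of the circle under $x_1$ winds around the
  cylinder $S$, so it meets the real axis.  Hence $M(\ell)$ is at least the
  value of $h$ at some real point $m_1\ell+O(1)$.  By (\ref{basic}.2) it is at
  most the value of $h$ at another such point.  Therefore $M(\ell)\to\infty$,
  and
  \[
    m_1\ell=s_\pm(M(\ell))+O(1),
  \]
  where the sign is that of $m_1$.  The same reasoning applies to each $j$
  with $m_j\ne0$, using $\tilde s_\pm$ if $j\in\{3,4\}$.  In particular $q$ is
  unbounded near the puncture, so in fact no $m_j$ is zero.

  The sign of $m_j$ is the sign of $\re x_j$ on $T$, so we obtain
  \begin{align*}
    (m_1-m_2)\ell&=\bigl(\chi(ga)-\chi(gb)\bigr)\,w(M(\ell))+O(1),\\
    (m_3-m_4)\ell&=\bigl(\chi(g\tilde a)-\chi(g\tilde b)\bigr)\,
      \tilde w(M(\ell))+O(1).
  \end{align*}
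  By \eqref{four} and \eqref{slope} we have $m_1-m_2=\lambda(m_3-m_4)$.  Since
  $w=\lambda\tilde w$ and $w(M(\ell))\to\infty$, this proves \eqref{cut}.
\end{proof}

\begin{prop} \label{cutdensity}
  In the continuous case, \eqref{cut} holds.
\end{prop}

\begin{proof}
  Suppose \eqref{cut} fails for $g$, and put
  $(x,y,\tilde x,\tilde y):=(ga,gb,g\tilde a,g\tilde b)$.  One side of
  \eqref{cut} is nonzero.  After perhaps interchanging $h$ with $\tilde h$,
  and perhaps reversing the order in both pairs, we may assume that
  $\chi(x)=1$ and $\chi(y)=0$.  Continue the four branches along any regular
  polygon in $\{\abs{q}>1\}$.  Their real parts keep their signs, so
  \eqref{gap} and \eqref{four} give
  \begin{equation} \label{far}
    \re(\tilde x-\tilde y)=\lambda^{-1}\re(x-y)\ge\tilde w(\abs{q})>0
  \end{equation}
  all along the polygon.  Since \eqref{cut} fails, we must have
  $\chi(\tilde x)=\chi(\tilde y)$.

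  Suppose both are $1$.  Pick a point $s$ close to $\tilde s_+(2)$ with
  $\tilde h(s)\in\Lambda$.  By (\ref{basic}.4) we can join $\tilde x(q_0)$ to
  $s$ by a path in $\{\abs{\tilde h}>1\}$ which avoids the critical points of
  $\tilde h$.  Hence some regular polygon in $\{\abs{q}>1\}$ carries
  $\tilde x$ to the branch with value $s$.  At its endpoint $q=\tilde h(s)$ we
  have $\re\tilde y\ge\tilde s_+(\abs{q})$, so \eqref{far} gives
  \[
    \re s-\tilde s_+(\abs{\tilde h(s)})\ge\tilde w(\abs{\tilde h(s)}).
  \]
  Letting $s\to\tilde s_+(2)$ yields $0\ge\tilde w(2)$, a contradiction.  If
  $\chi(\tilde x)=\chi(\tilde y)=0$, we get the same contradiction by moving
  $\tilde y$ towards $\tilde s_-(2)$.
\end{proof}


\subsection{Root lattices}

Let $\Z[R]$ be the free abelian group on the symbols $[x]$ with $x\in R$,
equipped with the inner product for which these symbols are orthonormal.
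Define $\Z[\tilde R]$ likewise.  The group $G$ acts on both by isometries.
Put
\[
  v:=[a]-[b]\quad\text{and}\quad\tilde v:=[\tilde a]-[\tilde b],
\]
and let $L$ and $\tilde L$ be the subgroups generated by the $G$-orbits of $v$
and $\tilde v$.

\begin{lemma} \label{isometry}
  If \eqref{cut} holds, then there is a $G$-equivariant isometry $\Theta$ of
  $L$ onto $\tilde L$ with $\Theta(v)=\tilde v$.
\end{lemma}

\begin{proof}
  Let $\sigma\in G$ be induced by a regular polygon in $D\setminus\{1\}$ which
  winds once around $1$.  Then $\sigma$ interchanges $a$ and $b$.  Along this
  polygon every other element of $R$ stays in a component of $h^{-1}(D)$
  different from $U$, so it does not cross the imaginary axis.  Thus, although
  $\sigma$ may move infinitely many branches, we have
  \[
    \chi(x)-\chi(\sigma x)=\ip{[x]}{v}\quad\text{for all $x\in R$.}
  \]
  The same holds on $\tilde R$ with $\tilde v$ in place of $v$.  Subtracting
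  \eqref{cut} for $\sigma g$ from \eqref{cut} for $g$, we find that
  $\ip{gv}{v}=\ip{g\tilde v}{\tilde v}$ for all $g\in G$.  Hence every finite
  sum $\sum_gn_g\,gv$ has the same length as $\sum_gn_g\,g\tilde v$.  So
  $gv\mapsto g\tilde v$ extends to a well-defined isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{widththm}]
  By Lemma~\ref{enough} and Propositions \ref{cutlattice} and
  \ref{cutdensity}, we may assume \eqref{cut}.  Let $\Theta$ be as in
  Lemma~\ref{isometry}.

  Consider the graph with vertex set $R$ and edges $\{ga,gb\}$ for $g\in G$.
  The group $L$ consists of the elements of $\Z[R]$ whose coefficients sum to
  zero on each connected component.  So its vectors of squared length $2$,
  which we call roots, are the differences $[x]-[y]$ of distinct vertices in
  one component.  For $x\in R$, let $\St(x)$ be the set of roots of the form
  $[x]-[y]$.  Since $g\St(x)=\St(gx)$, the stabilizer of $\St(a)$ in $G$ is
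  $G_a$.  All of this applies equally to $\tilde R$.

  Let $C$ be the component containing $a$ and $b$.  The roots having inner
  product $1$ with $v$ fall into the two families
  \[
    \bigl\{[a]-[x]: x\in C\setminus\{a,b\}\bigr\}\quad\text{and}\quad
    \bigl\{[x]-[b]: x\in C\setminus\{a,b\}\bigr\}.
  \]
  Two of these roots have positive inner product if and only if they lie in
  the same family.  Hence $\Theta$ maps these families onto the corresponding
  families for $\tilde v$, in one order or the other.

  If the families are nonempty, it follows that $\Theta$ maps $\St(a)$ onto
  $\St(\tilde a)$ or onto $-\St(\tilde b)$.  By equivariance, $G_a$ equals
  $G_{\tilde a}$ or $G_{\tilde b}$.  Now Corollary~\ref{affine} and
  Lemma~\ref{enough} give the result.

  If the families are empty then $C=\{a,b\}$, so $G_a=G_b$.  Likewise
  $G_{\tilde a}=G_{\tilde b}$.  By Corollary~\ref{affine} we have $db=c\,da$
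  and $d\tilde b=\tilde c\,d\tilde a$ for constants $c$ and $\tilde c$, which
  are negative because $s_+$ and $\tilde s_+$ increase while $s_-$ and
  $\tilde s_-$ decrease.  Then \eqref{four} reads
  $(1-c)\,da=\lambda(1-\tilde c)\,d\tilde a$, and Lemma~\ref{enough} applies
  again.
\end{proof}

\begin{remark}
  This argument is a signed version of Whitney's reconstruction of a graph
  from its line graph \cite{Whitney}.  The treatment of such questions by
  root systems is due to Cameron, Goethals, Seidel and Shult \cite{CGSS}.
\end{remark}


\subsection{Walks with exponential tails}

We now show that the moment condition in Theorem~\ref{lattice} is needed.

\begin{proof}[Proof of Theorem~\ref{sharp}]
  Pick $0<\rho<1$, and put $\beta:=\rho/(1+\rho^2)$ and $\alpha:=1-2\beta$.
  Let $X$ have the symmetric law
  $\Prob(X=j)=\rho^{\abs{j}}(1-\rho)/(1+\rho)$.  Its generating function is
  \[
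    f(z)=\frac{\alpha}{1-\beta(z+1/z)}.
  \]
  Put $y_0:=4\beta/(1+2\beta)$, so that $0<y_0<1$, and define
  \[
    k(y):=\frac{y}{2\beta}
      \Bigl(1-\sqrt{1-4\beta^2}\,\sqrt{1-y_0/y}\,\Bigr)
  \]
  on $\C\setminus[0,y_0]$, using the principal square root.  The Laurent
  coefficients of $k$ on $\abs{y}>y_0$ are positive in all degrees at most
  $1$, and vanish in higher degrees.  Also $k(1)=1$.  So $k$ is the generating
  function of a primitive random variable $Y$ which is not symmetric.  The
  tails of $X$ and $Y$ decay at least as fast as $\rho^{\abs{j}}$ and
  $y_0^{\abs{j}}$, so the required exponential moments are finite when $\rho$
  is small.

  The function $k$ is a root of the quadratic equation
  \begin{equation} \label{quad}
    q=\alpha+\beta y+\beta q^2/y
  \end{equation}
  in $q$, whose discriminant vanishes only at $y=y_0$.  This equation is also
  satisfied by $y=zf(z)$ and $q=f(z)$.  On the unit circle $f$ is positive.
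  So as $z$ runs over this circle, $y=zf(z)$ traces a curve $\Gamma$ which
  winds once around $0$ and meets $[0,\infty)$ only at $1$.  The two roots of
  \eqref{quad} are distinct along $\Gamma$, and $k(1)=f(1)$, so
  $k(zf(z))=f(z)$ for $\abs{z}=1$.  Differentiating at $z=1$ gives $k'(1)=0$,
  so $Y$ has mean zero.  Finally, for $n\ge1$ we have
  \[
    u_n(Y)=\frac1{2\pi i}\int_\Gamma k(y)^n\,\frac{dy}{y}
    =\frac1{2\pi i}\int_{\abs{z}=1}f^n\Bigl(\frac{dz}{z}+\frac{df}{f}\Bigr)
    =u_n(X),
  \]
  because $f^{n-1}\,df$ is exact.
\end{proof}


\section{Related topics}

\subsection{Walks on the real line}

In the proof of Theorem~\ref{density}, the exponent $3/2$ was used only to
obtain (\ref{basic}.4).  We do not know whether it can be lowered to $1$.  The
proof of Theorem~\ref{relations} does not carry over, since the real axis cuts
the cylinder into a strip of finite height but cuts the plane into
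half-planes.

\subsection{Other observations}

Kwa\'snicki \cite{Kwasnicki} proved that the law of a random walk on $\R$
which can move to the right is determined by the restrictions to $(0,\infty)$
of the laws of all the sums $X_1+\dots+X_n$.  With this much data no moment
condition is needed.  The information contained in the return times of a walk
on a finite graph was studied in \cite{BKLRT}.

\subsection{Higher dimensions}

In several variables, substitutions such as
$(z_1,z_2)\mapsto(z_1,(1+z_1)z_2)$ can carry one Laurent polynomial to another
while preserving the constant terms of all powers.  These are the mutations of
\cite{ACGK}, and any analogue of Theorem~\ref{lattice} for $\Z^d$ must take
them into account.  The substitution $(z,q)\mapsto(zq,q)$ behind
Theorem~\ref{sharp} is of the same kind, applied to the graph of $f$.


\appendix
\section*{Appendix: Laplace's method}

\begin{proof}[Proof of Lemma~\ref{laplace}]
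  For a small fixed $\eta>0$, put
  \[
    J_n:=\frac1{2\pi}\int_{-\eta}^{\eta}h(i\xi)^n\,d\xi.
  \]
  In the continuous case the density of $X$ is square-integrable, and hence so
  is $h(i\xi)$.  Thus $p_n(X)=(2\pi)^{-1}\int_\R h(i\xi)^n\,d\xi$ for $n\ge2$.
  Since $\sup_{\abs{\xi}\ge\eta}\abs{h(i\xi)}<1$, the difference $p_n(X)-J_n$
  is exponentially small.

  In the lattice case the support of $X$ lies in a single residue class modulo
  $d$, which is coprime to $d$ by primitivity.  So $u_n(X)=0$ unless
  $d\mid n$.  If $d\mid n$ then $h(i\xi)^n$ has period $2\pi/d$, whence
  \[
    u_n(X)=\frac{d}{2\pi}\int_{-\pi/d}^{\pi/d}h(i\xi)^n\,d\xi.
  \]
  On this interval $\abs{h(i\xi)}<1$ for $\xi\ne0$, so $u_n(X)/d-J_n$ is
  exponentially small.

  It remains to expand $J_n$.  The substitution $i\xi=\phi(t)$ gives
  \[
    J_n=\frac1{2\pi i}\int e^{nt^2/2}\,\phi'(t)\,dt,
  \]
  taken along a short arc through $0$ which is tangent to the imaginary axis.
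  At its endpoints $\abs{\re t}<\abs{\im t}$.  Join the endpoints to the
  imaginary axis by horizontal segments.  On these segments $\re(t^2)$ is
  negative, so their contribution is exponentially small.  By Cauchy's
  theorem, up to such an error $J_n$ equals
  \[
    \frac1{2\pi}\int_{-\eta'}^{\eta'}e^{-n\tau^2/2}\,\phi'(i\tau)\,d\tau
  \]
  for some $\eta'>0$.  Now insert the Taylor expansion of $\phi'$.  The odd
  powers of $\tau$ contribute nothing, and
  \[
    \int_\R\tau^{2m}e^{-n\tau^2/2}\,d\tau=\sqrt{2\pi/n}\,(2m-1)!!\,n^{-m}.
  \]
  This yields \eqref{series}.
\end{proof}


\end{document}
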